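# The inf–sup formula for the asymptotic variance is a tangent-plane inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Mao expressed the asymptotic variance of a non-reversible Markov chain as an inf–sup of its Dirichlet form. Their proof builds a saddle point from the Poisson equations of the chain and of its time reversal. We show that the formula says only that the asymptotic variance, a convex function of the observable, lies above its tangent plane. The proof takes a few lines and does not use the reversed chain. The same idea removes the spectral hypothesis, and it applies when the Poisson equation of the reversed chain has no square-integrable solution.

## 1. The theorem and its known proofs

Let $(X_k)$ be a stationary Markov chain on a measurable space, with kernel $P$ and law $\pi$. We work in the real space $L^2=L^2(\pi)$ and write $L^2_0$ for its mean-zero subspace. Let $r(P)$ be the spectral radius of $P$ on $L^2_0$, and put
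$$
A=I-P,\qquad D(x,y)=\langle Ax,y\rangle .
$$
For $h\in L^2_0$ define, as in [1],
$$
\tilde\sigma^2(h)=\lim_{n\to\infty}\frac1n\,\mathbb E\Big(\sum_{k<n}h(X_k)\Big)^2,
\qquad
\sigma^2(h)=\tfrac12\big(\tilde\sigma^2(h)+\|h\|^2\big).
$$
Thus $\sigma^2(h)>0$ for $h\ne0$. Expanding the square gives
$$
\sigma^2(h)=\lim_{n\to\infty}\sum_{k=0}^{n-1}\Big(1-\frac kn\Big)\langle P^kh,h\rangle. \tag{1}
$$
Fix $f\in L^2_0$ and let $M_\delta=\{\xi\in L^2:\langle f,\xi\rangle=\delta\}$. We assume $f\neq0$, since for $f=0$ both sides of the formulas below are $+\infty$.

**Theorem 1** (Huang–Mao [1, Theorem 1.1]). *If $r(P)<1$, then*
$$
\frac1{\sigma^2(f)}=\inf_{\xi\in M_1}\ \sup_{\eta\in M_0}D(\xi+\eta,\xi-\eta). \tag{2}
$$
*If the chain is also reversible, this reduces to*
$$
\frac1{\sigma^2(f)}=\inf_{\xi\in M_1}D(\xi,\xi). \tag{3}
$$

The statement in [1] also assumes irreducibility and ergodicity, which we do not need.

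### Known proofs

Huang and Mao follow Doyle [3]. They solve both $(I-P)\phi=f$ and $(I-P^*)\phi^*=f$, and call the well-posedness of this pair the "fundamental ingredient" of the proof. They show that $\langle\phi,f\rangle=\langle\phi^*,f\rangle$ and form a saddle point from $\phi\pm\phi^*$. They then verify it by two expansions, in which orthogonality relations cancel the cross terms. The continuous-time sequel [2] uses the same argument.

The shortest earlier argument I know is that of Doyle and Steiner [4]. It is written for commute times, but transfers directly to (2). It obtains the lower bound from a single substitution, which I borrow below. Its upper bound still uses both solutions, both orthogonality relations and an expansion.

A second route uses duality for the symmetric part of the inverse generator; see Komorowski, Landim and Olla [5, Chapter 4] and, for capacities, Gaudillière and Landim [6]. It works with the functional $2D(x,\xi)-D(x,x)$, as we shall. It proceeds by inverting the symmetrized generator and composing with the generator and its adjoint.

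### What is new

We take the *observable* $h=A(\xi+\eta)$ as the variable. The functional in (2) then becomes $2\langle h,\xi\rangle-\sigma^2(h)$, in which no non-symmetric operator is left. This has three consequences.

1. The upper bound in (2) becomes the tangent-plane inequality (Section 2). The reversed chain, its Poisson equation, the matching of the two solutions and the orthogonality relations all disappear. No symmetrized operator is inverted.
2. The second non-reversible formula of [1], which is proved separately there and "may not be derived directly" from (2), follows from the same lines (Section 3).
3. For irreducible chains, (2) holds whenever $f\in AL^2$, with no spectral hypothesis (Section 4). To my knowledge this is new.

Section 2 is the complete proof of Theorem 1. It uses nothing from the later sections.

## 2. Proof of Theorem 1

Since $r(P)<1$, the series $G=\sum_{k\ge0}P^k$ converges in norm on $L^2_0$ and inverts $A$ there. By (1), $\sigma^2(h)=\langle Gh,h\rangle$. So $\sigma^2$ is a bounded non-negative quadratic form on $L^2_0$, hence convex, and $\sigma^2(Ax)=D(x,x)$ for all $x\in L^2$. Writing $\xi-\eta=2\xi-(\xi+\eta)$, we get
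$$
\boxed{\,D(\xi+\eta,\xi-\eta)=2\langle h,\xi\rangle-\sigma^2(h),\qquad h=A(\xi+\eta).\,} \tag{4}
$$
Both sides of (2) are homogeneous of degree $-2$ in $f$, so we may assume $\sigma^2(f)=1$.

**The inf–sup is at least 1.** Given $\xi\in M_1$, take $\eta=Gf-\xi\in M_0$. Then $h=f$, and (4) equals $2-1=1$.

**The inf–sup is at most 1.** Let $2\xi$ be the gradient of $\sigma^2$ at $f$. Euler's identity gives $\langle f,\xi\rangle=\sigma^2(f)=1$, so $\xi\in M_1$. A convex function lies above its tangent plane, so
$$
\sigma^2(h)\ \ge\ 1+2\langle h-f,\xi\rangle\ =\ 2\langle h,\xi\rangle-1\qquad(h\in L^2_0). \tag{5}
$$
Hence (4) is at most $1$ for every $\eta$. This proves (2).

If the chain is reversible, then $D(\xi+\eta,\xi-\eta)=D(\xi,\xi)-\sigma^2(A\eta)$. This is largest at $\eta=0$, which gives (3). ∎

**Remark.** No minimax or duality theorem is behind this proof. The gradient exists by the Riesz representation theorem, and (5) is the inequality $\sigma^2(h-f)\ge0$. If one computes the gradient, one recovers the minimizer of [1], but the proof never needs to identify it.

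## 3. The other two formulas of Huang and Mao

### The second non-reversible formula

Let $S=(A+A^*)/2$.

**Corollary 2** ([1, Theorem 3.2]). *If $r(P)<1$, then*
$$
1/\sigma^2(f)=\inf_{\xi\in M_1}\langle\xi,AS^{-1}A^*\xi\rangle .
$$

*Proof.* The operator $S$ is invertible on $L^2_0$, because there
$$
\langle Sx,x\rangle=\sigma^2(Ax)\ge\tfrac12\|Ax\|^2\ge\tfrac12\|G\|^{-2}\|x\|^2 .
$$
The upper bound in Section 2 held for every $\eta\in L^2$, so (2) remains true with $\eta$ unconstrained. Put $x=\xi+\eta$. Since $A^*\xi\in L^2_0$, completing the square evaluates the supremum:
$$
\sup_{x\in L^2}\big\{2\langle x,A^*\xi\rangle-\langle Sx,x\rangle\big\}=\langle A^*\xi,S^{-1}A^*\xi\rangle. \qquad ∎
$$

### Reversible chains without a spectral gap

**Theorem 3** ([1, Theorem 1.3]). *Formula (3) holds for every reversible chain, including when $\sigma^2(f)=\infty$.*

The proof in [1] uses the spectral theorem and a continuous-time semigroup. For completeness we give a short proof that uses neither. Its ingredients are classical: the resolvent argument of [7, 8] and Geyer's pairing of autocovariances [9].

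*Proof.* Let $s_m=\sum_{k<m}\langle P^kf,f\rangle$. By reversibility,
$$
s_{2j+2}-s_{2j}=\langle(I+P)P^jf,P^jf\rangle\ge0,\qquad s_{2j+1}-s_{2j}=\|P^jf\|^2 ,
$$
and $\|P^jf\|$ is non-increasing. So $s_m$ converges in $[0,\infty]$ along even $m$ and along odd $m$. Its Cesàro means are the sums in (1), and its Abel means are
$$
a(t)=(1-t)\sum_{m\ge1}t^{m-1}s_m=\langle(I-tP)^{-1}f,f\rangle,\qquad 0<t<1 .
$$
Both means tend to the average of the even and odd limits. Hence $a(t)\to\sigma^2(f)$ as $t\uparrow1$.

Cauchy–Schwarz for the inner product $\langle(I-tP)\,\cdot,\cdot\rangle$ gives $\langle f,\xi\rangle^2\le a(t)\langle(I-tP)\xi,\xi\rangle$, with equality for multiples of $(I-tP)^{-1}f$. Therefore
$$
\frac1{t\,a(t)}=\inf_{\xi\in M_1}\big\{D(\xi,\xi)+(t^{-1}-1)\|\xi\|^2\big\}.
$$
As $t\uparrow1$, the right side decreases to $\inf_{M_1}D(\xi,\xi)$, because two infima commute. ∎

## 4. Removing the spectral hypothesis

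A separating hyperplane can take the place of the tangent plane. This extends the argument to cases in which the saddle point of [1] cannot be formed in $L^2$.

Call the chain *irreducible* if $\pi\ll\sum_{k\ge1}2^{-k}P^k(a,\cdot)$ for $\pi$-almost every state $a$. This is the usual $\pi$-irreducibility, required only almost everywhere.

**Theorem 4.** *If the chain is irreducible and $f=A\phi$ for some $\phi\in L^2$, then (2) holds.*

*Proof.* For $x\in L^2$ we have the Gordin–Lifšic decomposition [10]:
$$
\sum_{k<n}Ax(X_k)=x(X_0)-x(X_n)+\sum_{k<n}\big(x(X_{k+1})-Px(X_k)\big).
$$
The terms of the last sum are orthogonal, each with variance $\|x\|^2-\|Px\|^2$. Hence $\tilde\sigma^2(Ax)=\|x\|^2-\|Px\|^2$, and
$$
\sigma^2(Ax)=D(x,x)=\tfrac12\,\mathbb E\big(x(X_1)-x(X_0)\big)^2. \tag{6}
$$
So (4) still holds. Normalize $\sigma^2(f)=1$. The lower bound follows as before, with $\eta=\phi-\xi$.

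For the upper bound, fix $0<b<1$ and consider the convex set
$$
C=\{h\in AL^2:\sigma^2(h)\le b\},
$$
which contains $0$.

**Claim.** *The function $f$ is not in the $L^2$-closure of $C$.*

Granting the claim, separate $f$ from $\overline C$ by a hyperplane. This gives $\xi\in M_1$ with $\langle h,\xi\rangle\le1$ on $C$. By homogeneity, $\langle h,\xi\rangle\le\sigma(h)/\sqrt b$ on $AL^2$. So for every $\eta$, the quantity (4) is at most
$$
2\sigma(h)/\sqrt b-\sigma^2(h)\le 1/b .
$$
Letting $b\uparrow1$ proves (2).

*Proof of the claim.* Suppose that $Ax_n\to f$ and $D(x_n,x_n)\le b$. Adding constants to $x_n$, we may assume that $z_n=x_n-\phi$ has median $0$. Let $w_n=\max(-1,\min(z_n,1))$ and $r_n=z_n-w_n$.

Since $r_nw_n=|r_n|$ and $|w_n|\le1$, we have $D(r_n,w_n)\ge\pi(|r_n|)-\pi(P|r_n|)=0$. Hence
$$
D(w_n,w_n)\le D(z_n,w_n)\le\|Az_n\|\to0 .
$$
By (6), we may pass to a subsequence along which $w_n(X_1)-w_n(X_0)\to0$ almost surely. By stationarity and telescoping, $w_n(X_k)-w_n(X_0)\to0$ almost surely for every $k$.

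Conditioning on $X_0$ and using irreducibility, we find a state $a$ such that $w_n-w_n(a)\to0$ $\pi$-almost everywhere. Each $w_n$ has median $0$, so $w_n(a)\to0$. Thus $w_n\to0$, and therefore $x_n\to\phi$, $\pi$-almost everywhere. Fatou's lemma in (6) now gives
$$
1=D(\phi,\phi)\le\liminf_n D(x_n,x_n)\le b,
$$
a contradiction. ∎

**Example.** The Poisson equation of the reversed chain can be unsolvable under the hypotheses of Theorem 4. Take a state $o$ and, for each $j\ge1$, a loop of states $(j,1),\dots,(j,2^j)$. From $o$ the chain jumps to $(j,1)$ with probability $4^{-j}$ and stays at $o$ with probability $2/3$. It runs through each loop deterministically and then returns to $o$. This chain is irreducible and aperiodic, with $\pi(o)=\frac12$ and $\pi(j,i)=\frac12 4^{-j}$.

Let $\phi(j,1)=2^{j/2}$ and $\phi=0$ elsewhere. Then $\phi\in L^2$. The function $f=A\phi$ equals $2^{j/2}$ at $(j,1)$ and vanishes on the rest of loop $j$.

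The reversed chain runs through the loops backwards. So any solution of $(I-P^*)\phi^*=f$ equals $\phi^*(o)+2^{j/2}$ on all of loop $j$, and
$$
\|\phi^*-\phi^*(o)\|^2=\tfrac12\sum_{j\ge1}2^j\cdot4^{-j}\cdot2^j=\infty .
$$
The second Poisson solution, on which the proof in [1] rests, therefore does not exist in $L^2$. Formula (2) still holds, by Theorem 4.
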